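# Total Spin of N Bodies in General Relativity and Linearized Massive Gravity: Sharp Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimum energy configurations of $N$ spinning bodies in linearized General Relativity (GR) and in Fierz-Pauli massive gravity (mGR). Simulations by Gulmez and Tekin found that the total spin decreases in GR but can grow in mGR, which suggested a rotating universe. Let $\xi$ be the reduced Compton wavelength of the graviton divided by the size of the system. We prove that, for well separated or independent uniformly distributed positions, the total spin of every ground state is at most of order $N^{8/9}\max(1,\xi^{-4/3})$. The spin per body therefore tends to zero for every fixed $\xi>0$, as it does in GR. We also construct configurations that attain the bound, up to a constant, for every $\xi\ge N^{-1/12}$, including GR. Hence a total spin proportional to $N$ first becomes possible at $\xi\sim N^{-1/12}$.

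## 1 Introduction

A graviton mass changes the way in which two distant spinning sources align. With Newton's constant and the speed of light set to one, spins $J_i$ at fixed positions $x_i$ have the energy [1, 2]

$$U_\lambda(J)=\sum_{i<j}J_i\cdot\mathcal K_\lambda(x_i-x_j)J_j,\tag{1}$$

$$\mathcal K_\lambda(x)=-\frac{e^{-s}}{r^3}\Big[(1+s+s^2)I-(3+3s+s^2)\,\hat x\hat x\Big],\qquad r=|x|,\quad s=\frac r\lambda .\tag{2}$$

Here $\lambda$ is the reduced Compton wavelength of the graviton, and $\lambda=\infty$ is GR. Güllü and Tekin [2] showed that two spins are antiparallel in the ground state if $s<(1+\sqrt5)/2$, and parallel if $s$ is larger.

For many bodies, the available results are the simulations of Gulmez and Tekin [3]. They placed 2000 spins at random in a cube and relaxed them one at a time. With the potential (2), the total spin fell for $\xi=1$ and $0.5$, and rose for $\xi=0.1$, $0.05$ and $0.03$. It rose much more in a model that keeps only the large-distance angular dependence of (2) and drops the Yukawa factor. They proposed that mGR may lead to a rotating universe. We treat the full potential (2), with no cutoff.

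There is related work on magnets. The GR kernel is minus the magnetic dipole kernel. For magnetic dipoles, Griffiths [4] proved that the zero-field free energy is independent of the shape of the sample; see [5] for fluids and disordered solids. Biskup, Chayes and Kivelson [6] and Biskup and Crawford [7] proved the absence of magnetization for scalar, summable, long-range lattice interactions. These results concern infinite-volume limits and do not cover (2). We know of no earlier rigorous bound on the total spin for (1) at large $N$.

Place the bodies in a cube of side $L$, fix the lengths $a_i=|J_i|\le1$, and put

$$S=\sum_iJ_i,\qquad \xi=\frac\lambda L,\qquad \ell=\min(\lambda,L).$$

A ground state minimizes (1) over the directions of the spins. The question is how large $|S|$ can be in a ground state. We show that, over well separated configurations and for $\xi\ge N^{-1/12}$, the answer is

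$$|S|\asymp N^{8/9}\max(1,\xi^{-4/3}).$$

Several ingredients are borrowed. Smearing the sources to obtain a positive field energy goes back to Onsager [8]. Domains that refine towards a boundary, and the associated exponent $2/3$, come from the theory of branching [9, 10]. Reflecting a height function in its level sets is familiar from cluster algorithms [11]. The examples use the Luttinger-Tisza method [12] and the commutator idea of Hörmander [13].

## 2 Folding Algorithm

We choose units in which $L^3=N$. Constants $C,c>0$ do not depend on $N$, $\lambda$, the positions or the spins. For a cube $q$ of the unit grid, let $\nu_q$ be the number of bodies in $q$. With $r_{ij}=|x_i-x_j|$, define

$$p_q=\sum_{x_i\in q}\ \sum_{j:\,0<r_{ij}<1}r_{ij}^{-2},\qquad Z=N+\sum_q\big(\nu_q^4+p_q^{4/3}\big).$$

If the bodies have a fixed minimum separation, then $Z\le CN$, with $C$ depending on that separation.

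If they are independent and uniform in the cube, then $\mathbb EZ\le CN$. Indeed, $\nu_q$ has bounded moments. By Hölder's inequality, $p_q^{4/3}$ is at most $\nu'^{\,2/3}\sum r_{ij}^{-8/3}$, where $\nu'$ counts the bodies in $q$ and its neighbors. Finally, $r^{-8/3}$ is locally integrable.

**The energy in terms of a field.** Away from the origin, $\mathcal K_\lambda=(\nabla\nabla-I\Delta)(e^{-r/\lambda}/r)$. This distribution has Fourier transform $4\pi(k^2I-kk)/(k^2+\lambda^{-2})$.

Fix a real radial Schwartz function $\rho$ such that $\hat\rho=1$ near $0$ and $\hat\rho=0$ for $|k|\ge1$. Define

$$M(x)=\sum_iJ_i\,\rho(x-x_i),\qquad F_\lambda(m)=\int\frac{|k\times\hat m|^2}{k^2+\lambda^{-2}}\,\frac{d^3k}{(2\pi)^3}.$$

Let $W$ be the kernel with Fourier transform $4\pi(1-\hat\rho^2)(I-\hat k\hat k)$. This is a smooth symbol of order $0$. The corresponding symbol for finite $\lambda$ differs from it by $\lambda^{-2}$ times a symbol of order $-2$, uniformly in $\lambda$. The standard kernel estimates [14, Ch. VI, §4] give

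$$|W(x)|\le Cr^{-3}(1+r)^{-20},$$

and bound the difference of the two kernels by $C\lambda^{-2}r^{-1}(1+r)^{-20}$. The self-energy of a smeared spin is isotropic and differs from its GR value by $O(\lambda^{-2})$. Therefore

$$U_\lambda(J)=H_\lambda(J)-c_0\sum_ia_i^2+O(Z\lambda^{-2}),\tag{3}$$

where $c_0$ is a constant and

$$H_\lambda=\mathcal W(J)+2\pi F_\lambda(M),\qquad \mathcal W(J)=\sum_{i<j}J_i\cdot W(x_i-x_j)J_j .$$

The form $F_\lambda$ increases with $\lambda$, and $F_\infty(m)$ is the squared $L^2$ distance from $m$ to the gradients. For finite $\lambda$, write $m=\nabla\varphi+m_T$ with $\operatorname{div}m_T=0$. Put $A=(1-\lambda^2\Delta)^{-1}m_T$ and $T=m_T-A$. Plancherel's theorem gives

$$m=\nabla\varphi+A+T,\qquad F_\lambda(m)=\|T\|_2^2+\lambda^2\|\nabla A\|_2^2.\tag{4}$$

For every $\lambda$, the Cauchy-Schwarz inequality gives

$$\Big|\int m\cdot\operatorname{curl}Y\Big|^2\le F_\lambda(m)\big(\|\nabla Y\|_2^2+\lambda^{-2}\|Y\|_2^2\big).\tag{5}$$

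**The algorithm.** If $|f'|=1$, then replacing $(M,\varphi)$ by $(f'(\varphi)M,f(\varphi))$ leaves $|M-\nabla\varphi|$ unchanged. We can thus fold a potential into a narrow range by reversing spins.

For $2^{n-1}<h\le2^n$, $n\in\mathbb Z$, define

$$z_n(t)=\operatorname{dist}(t,2^{n+1}\mathbb Z),\qquad f(t,h)=\min\{z_n(t),\,2h-z_n(t)\}.$$

Since $\min(z_n,2^n-z_n)=z_{n-1}$, the function $f$ is continuous. It is even and periodic in $t$, and almost everywhere

$$0\le f\le h,\qquad|\partial_tf|=1,\qquad|\partial_hf|\le2 .$$

Given a state $J$ and a length $b$, the steps are as follows.

- Decompose $M=\nabla\varphi+A+T$ as in (4), with $b$ in place of $\lambda$.
- Choose a uniformly shifted grid of cubes of side $\sqrt{12}\,b$. Let $y(x)$ be the displacement of $x$ from the center of its cube, and $d(x)$ its distance to the faces.
- In each cube, put $\psi=\varphi+y\cdot A$ and $h=d^{2/3}$.
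- Choose $t_0$ uniformly in a common period of the functions $f(\cdot,h(x))$, and put $s(x)=\partial_tf(\psi(x)+t_0,h(x))$.
- Replace $J_i$ by $J_i'=s(x_i)J_i$.

**Lemma 1.** *For $\frac12\le b\le L$ and every state $J$,*

$$\mathbb E\,H_\infty(J')\le H_b(J)+CZb^{-2/3}.$$

*Proof.* For fixed $x$, the vector $y(x)$ has mean zero and covariance $b^2I$. Inside each cube,

$$R:=M-\nabla\psi=T-\sum_\alpha y_\alpha\nabla A_\alpha .$$

Hence, by (4),

$$\mathbb E\int|R|^2=F_b(M).\tag{6}$$

The distance $d(x)$ has probability density at most $C/b$ on $[0,\sqrt3\,b]$. So $\mathbb E\,d^{-2/3}$ and $\mathbb E|\nabla h|^2$ are at most $Cb^{-2/3}$.

Let $\mathcal O$ be the union of the grid cubes that come within distance $L$ of the system. It lies in a fixed region of volume $CN$. Put $\Phi=f(\psi+t_0,h)$ in $\mathcal O$ and $\Phi=0$ elsewhere. As $\Phi$ vanishes on all faces and $\nabla h$ is locally square integrable, $\Phi\in H^1(\mathbb R^3)$. In $\mathcal O$,

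$$sM-\nabla\Phi=sR-\partial_hf\,\nabla h .$$

The product $\partial_tf\,\partial_hf$ is odd in $t$, so its average over $t_0$ vanishes. Therefore

$$\mathbb E\int_{\mathcal O}|sM-\nabla\Phi|^2\le F_b(M)+CNb^{-2/3}.\tag{7}$$

It remains to estimate the cost of the walls across which $s$ changes sign. Define

$$\Theta(x)=\sum_i(1+|x-x_i|)^{-10},\qquad g(x)=\sup_z\frac{(|M|+|T|+b|\nabla A|)(x+z)}{1+|z|}.$$

We claim that

$$\int\Theta^p\le CZ\quad(1\le p\le4),\qquad\int g^4\le CZ.\tag{8}$$

The first bound is Young's inequality. For the second, note that $|M|\le C\Theta$. The maps $M\mapsto T$ and $M\mapsto b\nabla A$ are bounded on $L^4$ by the Mikhlin multiplier theorem, uniformly in $b$ by scaling. Each of the three fields has Fourier support in the unit ball, and so equals its convolution with a fixed Schwartz function. For such a field $m$,

$$\sup_z\frac{|m(x+z)|^4}{(1+|z|)^4}\le C\int\frac{|m(x')|^4}{(1+|x-x'|)^4}\,dx'.$$

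Integration in $x$ proves (8).

Note also that $g$ varies by a bounded factor on each unit cube. For every grid, $|R(x')|+|\nabla\psi(x')|\le C(1+|x-x'|)g(x)$.

Next we show that, with $r=|x-x'|$,

$$\mathbb P\big(s(x)\ne s(x')\big)\le Cb^{-2/3}\big[r^{2/3}+r(1+r)g(x)\big].\tag{9}$$

Fix the grid. If $d(x)\le2r$, bound the probability by $(2r/d(x))^{2/3}$. Otherwise $x$ and $x'$ lie in the same cube.

The sign $\partial_tf(\cdot,h)$ jumps at most four times per period, and the period is at least $2h$. Shifting $t$ by $t'$ thus changes the sign on a fraction at most $2|t'|/h$ of a period. Changing $h$ to $h'$ changes it on a fraction at most $|\log(h/h')|$. The probability is therefore at most

$$C\,\frac{r(1+r)g(x)}{d(x)^{2/3}}+C\,\frac r{d(x)} .$$

Using $r/d\le(r/d)^{2/3}$ and averaging over the grid gives (9).

It follows that

$$\mathbb E\,\mathcal W(J')-\mathcal W(J)\le Cb^{-2/3}\sum_{i\ne j}\frac{r_{ij}^{-7/3}+r_{ij}^{-2}g(x_i)}{(1+r_{ij})^{10}}\le CZb^{-2/3}.\tag{10}$$

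For the last step, pairs with $r_{ij}<1$ contribute at most $C\sum_q(p_q^{4/3}+p_q\sup_qg)$ to the sum. The other pairs contribute at most $C\sum_q(\nu_q^{8/3}+\sup_qg^4)$. Both are at most $CZ$, by (8) and Young's inequality.

Finally, the smeared density of $J'$ is $M'=sM+\Gamma$, where

$$\Gamma(x)=\sum_i(s(x_i)-s(x))J_i\,\rho(x-x_i).$$

We have $|\Gamma|\le C\Theta$, and (9) gives $\mathbb E|\Gamma|\le Cb^{-2/3}\Theta(1+g)$. In $\mathcal O$,

$$|M'-\nabla\Phi|^2\le|sM-\nabla\Phi|^2+C|\Gamma|(g+\Theta)+2|\nabla h|^2 .$$

By (8), $\int\Theta(1+g)(g+\Theta)\le CZ$. The integral of $|M'|^2$ outside $\mathcal O$ is at most $C$, because $\rho$ decays rapidly. With (7), we get

$$\mathbb EF_\infty(M')\le F_b(M)+CZb^{-2/3}.$$

Together with (10), this proves the lemma. ∎

## 3 Analytical Results

We first prove the upper bound. It also covers states that have only partly relaxed.

**Theorem 1.** *For all distinct positions, all $\lambda\in(0,\infty]$ and every state $J$,*

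$$|S|^2\le C\,\frac{L^5}{\ell^2}\Big[U_\lambda(J)-\min U_\lambda+Z\ell^{-2/3}\Big].\tag{11}$$

*In particular, every ground state satisfies*

$$|S|\le C\,(Z/N)^{1/2}\,N^{8/9}\max(1,\xi^{-4/3}).\tag{12}$$

*For independent uniform positions, the maximum of $|S|$ over ground states has root mean square at most $CN^{8/9}\max(1,\xi^{-4/3})$.*

*Proof.* If $\ell<1$, then (11) follows from $|S|\le N$. Let $\ell\ge1$. Lemma 1 with $b=\ell/2$ provides a state $J'$ with

$$\min H_\lambda\le H_\infty(J')\le H_{\ell/2}(J)+CZ\ell^{-2/3}.$$

By (3) and $F_\ell\le F_\lambda$,

$$2\pi\big(F_\ell(M)-F_{\ell/2}(M)\big)\le U_\lambda(J)-\min U_\lambda+CZ\ell^{-2/3}.\tag{13}$$

The difference of forms on the left is $(2\pi)^{-3}\int\mathfrak a\,|\hat M_T|^2$, where

$$\mathfrak a(k)=\frac{3\ell^2k^2}{(1+\ell^2k^2)(4+\ell^2k^2)} .$$

Let $e$ be a unit vector along $S$. Put $V(x)=V_1(x/L)$, where $V_1$ is the curl of $\frac12e\times x$ times a fixed smooth cutoff. Choose the cutoff so that $V=e$ within distance $L$ of the system. Then $\operatorname{div}V=0$ and $\int M\cdot V=|S|+O(1)$. By scaling,

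$$\int\frac{|\hat V|^2}{\mathfrak a}\le C\big(\ell^{-2}L^5+L^3+\ell^2L\big)\le C\ell^{-2}L^5 .$$

The Cauchy-Schwarz inequality and (13) give (11). The remaining statements follow from $L^3=N$ and $\mathbb EZ\le CN$. ∎

None of the exponents in (12) can be improved.

**Theorem 2.** *There are $c>0$ and infinitely many $N$ with the following property. For every $\xi\in[N^{-1/12},\infty]$, one can choose $N$ positions in the cube, at mutual distances at least $c$, and spin lengths at most $1$, such that every ground state has*

$$|S|\ge c\,N^{8/9}\max(1,\xi^{-4/3}).$$

| Theory and range | Order of the largest ground-state total spin |
|---|---|
| GR, or mGR with $\xi\ge1$ | $N^{8/9}$ |
| mGR with $N^{-1/12}\le\xi\le1$ | $N^{8/9}\xi^{-4/3}$ |
| mGR with $\xi=N^{-1/12}$ | $N$ |

*Table 1: The combined content of Theorems 1 and 2 for well separated bodies.*

The proof of Theorem 2 has two parts. We build a crystal whose local spin density can be prescribed up to a sign. We then prescribe a density for which changes of sign are too costly.

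From now on, the unit of length is the period of the crystal. This differs from the previous unit by a fixed factor. It affects neither $\xi$ nor the ground states, and (3) remains valid.

### A crystal with adjustable spin density

For $\sigma:\mathbb R^3\to\{\pm1\}$, let $P(\sigma)$ be the area of its jump set.

**Lemma 2.** *There are a $\mathbb Z^3$-periodic discrete set $\mathcal P$ and constants $\varepsilon_0,C$ with the following property. Let $\Omega$ be a half-open box made of unit cubes, with sides at most $L$, and let $\lambda\ge L^{1/2}$. Let $u$ be a Lipschitz field that vanishes outside $\Omega$, with $|u|\le\varepsilon_0$. Put*

$$\mathcal E=F_\lambda(u)+L^3\|\nabla u\|_\infty^2+L^2 .$$

*One can choose spin lengths at most $1$ on $\mathcal P\cap\Omega$ such that every ground state determines a function $\sigma:\mathbb R^3\to\{\pm1\}$ with*

$$P(\sigma)+F_\lambda(\sigma u)\le C\mathcal E,\qquad\Big|S-\int\sigma u\Big|\le C(|\Omega|\mathcal E)^{1/2}.\tag{14}$$

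*Proof.* **The backbone.** Let $1/\delta$ be a large even integer. Put unit spins on $\Lambda=\mathbb Z^2\times\delta\mathbb Z$, with reference state $J^0=(-1)^ne_3$ at the site $(R,\delta n)$. For $k\in[-\pi,\pi]^2$ and $\vartheta\in[0,2\pi]$, define

$$\hat W(k,\vartheta)=\sum_{(R,n)\ne0}W(R,\delta n)\,e^{-i(k\cdot R+\vartheta n)},\qquad E_0=\hat W_{33}(0,\pi).$$

Away from the origin, $W$ is $\mathcal K_\infty$ minus a smooth kernel that is $O((1+r)^{-3})$ and has Fourier support in the unit ball. The contribution of $\mathcal K_\infty$ from the chain $R=0$ is

$$\delta^{-3}\gamma(\vartheta)\operatorname{diag}(-1,-1,2),\qquad\gamma(\vartheta)=2\sum_{n\ge1}\frac{\cos n\vartheta}{n^3}.$$

Here $\gamma\le2\zeta(3)$ and $2\gamma(\pi)=-3\zeta(3)$. Also $\gamma(\vartheta)-\gamma(\pi)\ge c(\vartheta-\pi)^2$, because $\gamma'(0)=\gamma'(\pi)=0$ and $\gamma''=2\log(2\sin\frac\vartheta2)$ increases on $(0,\pi]$ to a positive value.

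The rest of $\hat W$ is $O(\delta^{-1})$. For $|\vartheta-\pi|\le\pi/2$, Poisson summation along the chains shows that this rest is a constant multiple of $I$ plus

$$\frac2\delta\sum_{R\ne0}e^{-ik\cdot R}\sum_{s\in(\vartheta+2\pi\mathbb Z)/\delta}\partial\partial K_0(|s||R|),\qquad\partial=(\nabla_R,is),$$

where $K_0$ is the modified Bessel function.

This sum and its $\vartheta$-derivatives are exponentially small in $1/\delta$. By reflection in $x_3$, its $33$ entry is even in $\vartheta-\pi$, and its $13$ and $23$ entries are odd. At $\vartheta=\pi$, its $33$ entry is $-\sum_Rt_R\cos(k\cdot R)$ with every $t_R>0$. For small $\delta$ we conclude that, for all $(k,\vartheta)$,

$$\hat W(k,\vartheta)-E_0\ge c_\delta\big(|k|^2+(\vartheta-\pi)^2\big)I+c\,\delta^{-3}P_\perp .\tag{15}$$

Here $P_\perp$ projects onto the first two components.

**Extra spins.** In each unit cell, add six sites

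$$y_1=(\tfrac14,0,\tfrac\delta2),\quad y_2=(0,\tfrac14,\tfrac\delta2),\quad y_3=(\tfrac14,0,0),\quad y_{\alpha+3}=y_\alpha+\delta e_3 .$$

Together with $\Lambda$, these form $\mathcal P$. The local field of a state is $B_i=-\sum_{j\ne i}W_{ij}J_j$, where $W_{ij}=W(x_i-x_j)$. On $\Lambda$, the field of $J^0$ is $-E_0J^0$. Away from the chains, Poisson summation gives

$$B^0(y)=\frac4\delta\,\nabla\sum_{R}\ \sum_{s=\pi/\delta,\,3\pi/\delta,\dots}s\,K_0(s|y_\perp-R|)\sin(s\,y\cdot e_3).$$

As $\delta\to0$, the term $R=0$, $s=\pi/\delta$ dominates at the extra sites. So $B^0(y_\alpha)\ne0$, and its directions $n_1,n_2,n_3$ tend to $-e_1,-e_2,e_3$. Moreover $n_{\alpha+3}=-n_\alpha$.

Give the extra spins small lengths $a=(a_1,\dots,a_6)$. We seek a periodic state in which every spin points along its local field. At $a=0$, the linearized equations for the directions are triangular. The block for the extra sites is the identity. The backbone block is $P_\perp(W-E_0)P_\perp$, which is invertible by (15). The implicit function theorem gives a solution that is smooth in $a$.

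Let $\bar u(a)$ be its total spin per cell. Summing the linearized backbone equation over a cell gives, at $a=0$,

$$\frac{\partial\bar u}{\partial a_\alpha}=n_\alpha-\big(\hat W_{\perp\perp}(0,0)-E_0\big)^{-1}P_\perp\sum_{x\in\Lambda}W(x-y_\alpha)n_\alpha=n_\alpha+O(\delta^2).$$

These vectors form a basis for $\alpha=1,2,3$, and they change sign under $\alpha\to\alpha+3$. We now fix $\delta$.

Set $a_4=a_5=a_6=\tau$. The implicit function theorem solves $\bar u(a)=u$ with $a_\alpha=\tau+O(|u|+\tau^2)$. For small $\tau$ and $|u|\le\varepsilon_0:=\tau^2$, we obtain periodic states $J(u)$, smooth in $u$, with spin $u$ per cell. Their extra lengths lie in $[\tau/2,2\tau]$.

**Stability.** Given the field $u(x)$, define $J^*$ on all of $\mathcal P$ by using $J(u(q))$ in the cell with corner $q$. This fixes the spin lengths. The component of its local field $B_i$ orthogonal to $J_i^*$ is $O(\|\nabla u\|_\infty)$.

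Extend a state $J$ on $\mathcal P\cap\Omega$ by $J^*$ outside $\Omega$. This changes $\mathcal W(J)-\mathcal W(J^*)$ by $O(L^2)$. Write

$$J_i=\sigma_iJ_i^*+a_iv_i,\qquad v_i\perp J_i^*,\qquad\sigma_i^2+|v_i|^2=1 .$$

Expanding gives the identity

$$2\big[\mathcal W(J)-\mathcal W(J^*)\big]=Q-2\sum_i\sigma_ia_i\,v_i\cdot B_i,\tag{16}$$

where

$$\begin{aligned}Q={}&\sum_i(B_i\cdot J_i^*)|v_i|^2-\tfrac12\sum_{i\ne j}(J_i^*\cdot W_{ij}J_j^*)(\sigma_i-\sigma_j)^2\\&+\sum_{i\ne j}\Big[2a_i(v_i\cdot W_{ij}J_j^*)(\sigma_j-\sigma_i)+a_ia_j\,v_i\cdot W_{ij}v_j\Big].\end{aligned}$$

Let $q(i)$ be the backbone site at the corner of the cell containing $i$. Define

$$D_b=\sum_{\text{neighbors in }\Lambda}(\sigma_i-\sigma_j)^2+\sum_{i\in\Lambda}|v_i|^2,\qquad D_e=\sum_{i\notin\Lambda}\big[(\sigma_i-\sigma_{q(i)})^2+|v_i|^2\big].$$

Differences between distant sites are bounded by sums of these differences along paths. The rapid decay of $W$ makes the resulting sums converge. We estimate three groups of terms in $Q$, with constants independent of $\tau$.

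1. *Backbone sites only.* For the bare backbone, $Q$ is the quadratic form of $W-E_0$ on the finitely supported field $(\sigma_i-1)J_i^0+v_i$. By (15), it is at least $cD_b$. Passing from $J^0$ to $J^*$ changes these terms by $O(\tau D_b)$.

2. *Pairs of extra sites.* These contribute $O(\tau^2(D_b+D_e))$.

3. *One extra site $i$.* Replace each backbone value $\sigma_j$ by $\sigma_{q(i)}$, and drop the terms containing a backbone vector $v_j$. The error is $O(\tau(D_b+\sqrt{D_bD_e}))$. With $B_i'$ the backbone part of $B_i$, what remains is
$$(B_i\cdot J_i^*)|v_i|^2+(B_i'\cdot J_i^*)(\sigma_i-\sigma_{q(i)})^2+2a_i(v_i\cdot B_i')(\sigma_i-\sigma_{q(i)}).$$
We have $B_i,B_i'=B^0(y_\alpha)+O(\tau)$ and $J_i^*/a_i=n_\alpha+O(\tau)$. So these terms sum to at least $c\tau D_e$.

Thus $Q\ge c(D_b+\tau D_e)$ for small $\tau$, which we now fix. Put $D=D_b+D_e$. The last sum in (16) is $O((L^3D)^{1/2}\|\nabla u\|_\infty)$. Hence, for the finite system,

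$$\mathcal W(J)-\mathcal W(J^*)\ge cD-C\big(L^3\|\nabla u\|_\infty^2+L^2\big).\tag{17}$$

**The sign function.** On the cell with corner $q$, let $\sigma(x)$ be the sign of $\sigma_q$, taken to be $+1$ if $\sigma_q=0$. Since $1-|\sigma_q|\le|v_q|^2$,

$$P(\sigma)+\sum_i|J_i-\sigma(x_i)J_i^*|^2\le CD.\tag{18}$$

Poisson summation gives $\sum_{n\in\mathbb Z^3}\rho(x-n)=1$. So the smeared density of a periodic state $J(u)$ is exactly the constant $u$. In the sum defining $M(x)$, replace $J_i$ first by $\sigma(x_i)J_i^*$, and then by $\sigma(x)J_i(u(x))$. By (18) and the decay of $\rho$,

$$\|M-\sigma u\|_2^2\le C\big(D+L^3\|\nabla u\|_\infty^2+L^2\big).\tag{19}$$

The term $L^2$ accounts for the boundary of $\Omega$. The same estimate holds for $J^*$, with $\sigma=1$ and $D=0$.

For a ground state, (3) gives $H_\lambda(J)\le H_\lambda(J^*)+CL^2$. Now $F_\lambda^{1/2}$ is a seminorm bounded by the $L^2$ norm. So (17) and (19) give $D+F_\lambda(\sigma u)\le C\mathcal E$. Finally, (18) gives

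$$\Big|S-\int\sigma u\Big|\le C(|\Omega|D)^{1/2}+C|\Omega|\,\|\nabla u\|_\infty .$$

This proves (14). ∎

### Proof of Theorem 2

**The prescribed density.** We add a small field carrying the total spin to a rapidly oscillating gradient. The gradient has no field energy, but it makes spin reversals expensive.

Let $1/\theta$ be a large integer, and let $\Omega=[0,L)^2\times[0,\theta L)$ with $\theta L\in\mathbb N$. Then $N=(\delta^{-1}+6)\theta L^3$. Take a smooth $\chi_1$ that is positive on $(0,1)$, zero elsewhere, and has integral one. Put

$$\chi(x)=\chi_1(x_1)\chi_1(x_2)\chi_1(x_3/\theta),\qquad u_0=\chi\,(0,\theta x_1,1).$$

Then $\int\chi=\theta$. Rescaling $k_3$ and using dominated convergence gives $F_\infty(u_0)=o(\theta)$ as $\theta\to0$. Also $F_\xi(u_0)\le C_\theta\min(1,\xi^2)$.

Let $\Psi_0(s,t)$ be smooth and $\mathbb Z^2$-periodic, supported within $1/20$ of $\mathbb Z^2$, and equal to $s$ near the origin. Define

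$$\Psi_1=\Psi_0(x_2-\tfrac14,x_3),\quad\Psi_2=\Psi_0(x_3-\tfrac12,x_1-\tfrac14),\quad\Psi_3=\Psi_0(x_1-\tfrac12,x_2-\tfrac12).$$

These have disjoint supports. We have $\nabla\Psi_\alpha=e_{\alpha+1}$ in periodic tubes parallel to $e_\alpha$, with cyclic indices.

For small $\kappa>0$ and $L\ge\kappa^{-9}$, put

$$w=\ell^{2/3},\qquad\mu=\kappa L\ell^{-4/3}.$$

The assumption $\xi\ge N^{-1/12}$ gives $\ell\ge c_\theta L^{3/4}$, so $\mu\le C_\theta\kappa$. We distinguish two cases:

- **Case A:** $\xi\ge\kappa^{1/3}$. Take $\Psi=\Psi_1+\Psi_2+\Psi_3$.
- **Case B:** $\xi<\kappa^{1/3}$. Take $\Psi=\Psi_3$.

Let $\eta$ be a cutoff at scale $w$, supported in $\Omega$ and equal to one at distance at least $w$ from its boundary. We apply Lemma 2 to

$$u=\mu\,u_0(x/L)+u_1,\qquad u_1=\varepsilon\nabla\big(w\,\eta\,\Psi(x/w)\big),$$

where the fixed number $\varepsilon$ makes $|u_1|\le\varepsilon_0/2$.

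Since $u_1$ is a gradient, $F_\lambda(u)=\mu^2L^3F_\xi(u_0)$. Moreover $\|\nabla u\|_\infty\le C_\theta/w$ and $1/w+w/L\le C_\theta\kappa^3$. Therefore

$$\mathcal E\le\mu^2L^3\big(F_\infty(u_0)+C_\theta\kappa\big),\qquad\mathcal E\le C_\theta\,\mu^2\ell^2L=C_\theta\,\kappa^2L^3/w.\tag{20}$$

**Reduction to a statement about $\sigma$.** Let $\beta(x_1,x_2)$ be smooth and periodic with mean one, supported where both coordinates are within $1/10$ of an integer. There $\Psi$ and its gradient vanish.

Write $(1-\beta)e_3=\operatorname{curl}Y_0$ with $Y_0$ smooth and periodic. Apply (5) to $m=\sigma u$ and $Y=wY_0(x/w)$, cut off within distance $w$ outside $\Omega$. With (14), this gives

$$\Big|S_3-\mu\int\sigma(x)\chi(x/L)\beta(x/w)\,dx\Big|\le C_2(|\Omega|\mathcal E)^{1/2},\tag{21}$$

where $C_2$ does not depend on $\theta$. Fix $\theta$ so that $C_2^2F_\infty(u_0)\le\theta/16$. Constants may depend on $\theta$ from now on. By (20), the right side of (21) is at most $\mu L^3(\theta/4+C\kappa^{1/2})$.

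We shall prove the following claim.

*Along any sequence of these systems and ground states with $\kappa\to0$, a subsequence of $\sigma(L\,\cdot)$ converges in $L^1(\Omega/L)$ to the constant $1$ or $-1$.*

Along that subsequence, the integral in (21) is $(\pm\theta+o(1))L^3$. Arguing by contradiction, there is then a fixed $\kappa>0$ for which all these ground states satisfy

$$|S|\ge\tfrac12\theta\mu L^3=\tfrac12\theta\kappa\,L^{8/3}\max(1,\xi^{-4/3}).$$

This is Theorem 2. It remains to prove the claim.

**The sign varies slowly along the tubes.** By (14), (20) and the triangle inequality,

$$P(\sigma)\le C\kappa^2L^3/w,\qquad F_\lambda(\sigma u_1)\le C\mu^2L^3.\tag{22}$$

Tile space by cubes of side $w$. Suppose that tubes parallel to $e_1$ are present; the other directions are treated cyclically.

In each column of cubes parallel to $e_1$, choose a bump function $\beta_1(x_2,x_3)\ge0$ at scale $w$. It has integral one and is supported in the tube. For the $n$-th cube $\mathcal Q_n$ of the column, put $\bar\sigma_n=w^{-1}\int_{\mathcal Q_n}\sigma\beta_1$. By the Poincaré inequality, summed over all cubes of all columns,

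$$\sum\int_{\mathcal Q_n}|\sigma-\bar\sigma_n|\le CwP(\sigma).$$

In each column take $Y=\zeta(x_1)\beta_1e_3$, where $\zeta$ is piecewise linear with value $c_n$ on the face between $\mathcal Q_n$ and $\mathcal Q_{n+1}$. Set $c_n=0$ unless $\eta=1$ on both cubes. Since $u_1=\varepsilon e_2$ on the support of $Y$,

$$\int\sigma u_1\cdot\operatorname{curl}Y=\varepsilon\sum c_n(\bar\sigma_{n+1}-\bar\sigma_n),\qquad\|\nabla Y\|_2^2+\lambda^{-2}\|Y\|_2^2\le Cw^{-3}\sum c_n^2 .$$

By (5), the sum over these interior faces obeys

$$w^3\sum(\bar\sigma_{n+1}-\bar\sigma_n)^2\le CF_\lambda(\sigma u_1).$$

A translation by $z$ along the tubes consists of at most $|z|/w$ steps of length $w$ and one shorter step. The shorter step costs at most $wP(\sigma)$ up to a constant, and the boundary cubes have volume $O(wL^2)$. With (22) and the Cauchy-Schwarz inequality,

$$L^{-3}\int_{\Omega\cap(\Omega-z)}|\sigma(x+z)-\sigma(x)|\,dx\le C\big(\kappa^2+\mu|z|/w\big).$$

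We now rescale lengths by $L$, keeping the names of the functions, and put $w'=w/L$. The last estimate becomes

$$\int_{\Omega\cap(\Omega-z)}|\sigma(x+z)-\sigma(x)|\,dx\le C\big(\kappa^2+\kappa|z|\max(1,\xi^{-2})\big).\tag{23}$$

In Case A, (23) holds along all three axes, and its right side is $O(\kappa^{1/3})$ for bounded $z$. This proves the claim in that case.

**Case B.** Here (23) is available only along $e_3$, and we use the twist of $u_0$. Put $f=\sigma\chi$. In the rescaled variables, (4), (14) and (20) give

$$\sigma u/\mu=\nabla\varphi+A+T,\qquad\|T\|_2\le C\xi,\qquad\|\nabla A\|_2\le C.\tag{24}$$

Define the group law

$$x\circ p=(x_1+p_1,\ x_2+p_2,\ x_3+p_3-\theta x_1p_2).$$

Each map $x\mapsto x\circ p$ preserves volume. The moves $x\mapsto x\circ te_1$ and $x\mapsto x\circ te_2$ are the flows of

$$X_1=\partial_1,\qquad X_2=\partial_2-\theta x_1\partial_3,$$

and both fields are orthogonal to $u_0$. The four moves $be_2$, $be_1$, $-be_2$, $-be_1$ carry $x$ to $x+\theta b^2e_3$.

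Let $\Pi$ be the set where both $x_1$ and $x_2$ are within $w'/10$ of $w'\mathbb Z$. Let $\|\cdot\|$ be the $L^2$ norm on $\Pi\cap\{|x_1|\le2\}$. Define

$$\Sigma_b(x)=\frac1{\theta b^2}\int_0^{\theta b^2}f(x+ze_3)\,dz .$$

For $x\in\Pi$ and $b\in w'\mathbb N$ with $b\le2$, close the four moves by a vertical segment to form a loop $\gamma_x$. On this loop $u_1=0$. Only the vertical segment contributes to the circulation of $\sigma u$. With a suitable orientation, (24) gives, for almost every $x$,

$$\theta b^2\,\Sigma_b(x)=\oint_{\gamma_x}(A+T).$$

The loop has length $O(b)$, and $\gamma_{x+ze_3}=\gamma_x+ze_3$. Minkowski's inequality and (24) therefore give

$$\|\Sigma_b(\cdot+ze_3)-\Sigma_b\|\le C(\xi+|z|)/b .$$

Since $\Sigma_{2b}$ is the average of four vertical translates of $\Sigma_b$,

$$\|\Sigma_{2b}-\Sigma_b\|\le C(\xi/b+b).$$

Let $b_0$ be the smallest multiple of $w'$ that is at least $\kappa^{-1/4}\xi$. As $w'\le\xi$, we have $b_0\le2\kappa^{-1/4}\xi\le2\kappa^{1/12}$. By (23), $\|\Sigma_{b_0}-f\|\to0$. Summing over dyadic scales gives

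$$\|\Sigma_b-f\|\le Cb+o(1)\qquad\text{for }b=2^nb_0\le2.\tag{25}$$

Next let $t\in w'\mathbb Z$ with $|t|\le1$, and $\alpha\in\{1,2\}$. Take the circulation of (24) around the parallelogram whose sides are the move $te_\alpha$ and the vertical segment of length $\theta b^2$. Again $u_1=0$ on its boundary. Applying Stokes' theorem to $A$ and Minkowski's inequality, we get

$$\|\Sigma_b(\cdot\circ te_\alpha)-\Sigma_b\|\le C\big(|t|+\xi/b^2\big).$$

Choose $b=2^nb_0$ between $\max(|t|,\kappa^{1/12})$ and twice this number. Then $\xi/b^2\le\kappa^{1/6}$, and (25) gives

$$\|f(\cdot\circ te_\alpha)-f\|\le C|t|+o(1).$$

By (22), translations of size $O(w')$, and the flows of $X_\alpha$ for times $O(w')$, change $f$ by $o(1)$ in $L^2$. A bounded number of such translates of $\Pi$ cover space. Hence, uniformly for all real $|t|\le1$,

$$\|f(\cdot\circ te_\alpha)-f\|_{L^2(\mathbb R^3)}\le C|t|+o(1).\tag{26}$$

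Every $p$ with $|p|\le r\le1$ is a product of a bounded number of moves along $X_1$ and $X_2$, each of size $O(\sqrt r)$. By (26), $f$ is within $C\sqrt r+o(1)$ of its average over the maps $x\mapsto x\circ p$, $|p|\le r$. For fixed $r$, this average is an integral operator with bounded kernel, so it is compact on functions supported in $\Omega$. A subsequence of $f$ therefore converges strongly in $L^2$, to a limit $\sigma_\infty\chi$ with $|\sigma_\infty|=1$.

By (26), the derivatives of this limit along $X_1$ and $X_2$ are square integrable. Inside $\Omega$, the function $\sigma_\infty$ is thus continuous along almost every integral line of either field. It takes only the values $\pm1$, so $X_1\sigma_\infty=X_2\sigma_\infty=0$ in the sense of distributions. Since $[X_1,X_2]=-\theta\,\partial_3$, the function $\sigma_\infty$ is constant. This proves the claim and Theorem 2. ∎

## 4 Conclusions

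We determined the order of the largest total spin that the spin-spin interaction can produce in a ground state. It is $N^{8/9}$ in GR, and $N^{8/9}\max(1,\xi^{-4/3})$ in mGR for $\xi\ge N^{-1/12}$. The upper bound also holds for the random positions used in [3].

For fixed $\xi>0$, the preference of distant pairs for parallel spins therefore gives no finite spin per body as $N\to\infty$. By (11), the same is true of any state whose energy exceeds the minimum by $o(N)$. The mechanism for a rotating universe proposed in [3] can give a finite spin per body only if $\xi$ is at most of order $N^{-1/12}$, that is, if the Compton wavelength is at most of order $N^{1/4}$ mean spacings. At that scale, Theorem 2 shows that it does so for suitable configurations.

The constants were not computed, so the theorems neither confirm nor contradict individual runs with $N=2000$. They do not cover the model of [3] without the Yukawa factor. The examples of Theorem 2 use specially chosen positions and spin lengths, and random positions may give a smaller total spin. Whether random positions can give a finite spin per body for $\xi\ll N^{-1/12}$ remains open.
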